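\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\ol}{\overline}
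\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title[Commutants of diagonals]{Commutants of diagonals in groupoid and $k$-graph C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every exact reduced twisted C*-algebra of a Hausdorff \'etale groupoid, the relative commutant of the diagonal is the C*-algebra of the interior of the isotropy. Without exactness this can fail, and we determine precisely which classes of isotropy fibres guarantee it in the untwisted case. We also give, for each $k\ge2$, a finite $k$-graph whose C*-algebra has no Cartan subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

The cycline subalgebra $\M_\Lambda$ of a $k$-graph C*-algebra $\ca(\Lambda)$ was introduced by Brown-Nagy-Reznikoff \cite{BNR14}, who showed that it detects the injectivity of representations. For row-finite source-free $\Lambda$, Yang \cite{Yan15} proved that $\M_\Lambda$ is the relative commutant of the diagonal, and hence a MASA (maximal abelian subalgebra). She also proved that $\M_\Lambda$ is a Cartan subalgebra when its bimodule spectrum is closed.

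These statements make sense for any Hausdorff \'etale groupoid $G$. The diagonal is $\fD=\rC_0(G^{(0)})$, and the role of $\M_\Lambda$ is played by $\M=\ca_r(I)$, where $I$ is the interior of the isotropy of $G$. Brown-Nagy-Reznikoff-Sims-Williams \cite{BNRSW16} proved that $\fD'=\M$ when $I$ is abelian, provided that $I$ is closed or $G$ has a suitable cocycle. Carlsen-Ruiz-Sims-Tomforde \cite[Section 5]{CRST21} removed this proviso, so that, for second countable $G$, it is enough that the fibres of $I$ be abelian. The equality is also known when $G$ is amenable \cite{BEFPR21}, and under some other approximation properties which allow one to recover elements from their Fourier coefficients \cite{AAK25, FK24}.

As for the Cartan property, $\M_\Lambda$ is always Cartan when $k=1$ \cite{NR12}, but not when $k=2$ \cite{BNRSW16}. This does not exclude the existence of some other Cartan subalgebra. So one is led to the following two questions.
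\begin{itemize}
\item[Q1.] \textit{Does $\fD'=\M$ hold for every Hausdorff \'etale groupoid?}
\item[Q2.] \textit{Does every $k$-graph C*-algebra have a Cartan subalgebra?}
\end{itemize}
We answer both. Our results are as follows.
\begin{itemize}
\item[(a)] $\fD'=\M$ holds whenever the reduced C*-algebra is \textit{exact} (Theorem \ref{T:main}). Twists are allowed, and nothing is assumed about the isotropy or about countability.
\item[(b)] In general the answer to Q1 is negative, even if the fibres of $I$ are finite, and even if $\ca_r(G)$ is simple. In fact, a subgroup-closed class of groups can replace the abelian groups in the theorem of \cite{CRST21} \textit{if and only if} every convergent sequence of marked groups from the class converges strongly. For classes of amenable groups, this is exactly uniform amenability (Theorem \ref{T:class} and Corollary \ref{C:counter}).
\item[(c)] We characterize the open subgroupoids containing the units whose twisted C*-algebras are MASAs (Theorem \ref{T:MASA}). Duwenig-Williams-Zimmerman \cite{DWZ24} did this for subgroupoids which are also closed.
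\item[(d)] The answer to Q2 is negative for every $k\ge2$, even up to stable isomorphism (Theorem \ref{T:noCartan}).
\end{itemize}

Section \ref{S:Pre} collects the background. Parts (a)--(d) are proved in Sections \ref{S:main}--\ref{S:Cartan}, respectively.

\section{Preliminaries}
\label{S:Pre}

We refer to \cite{BFPR21, Ren08} for twisted groupoids, to \cite{BO08} for tensor products, and to \cite{KP00} for $k$-graphs.

\subsection{Twisted groupoid C*-algebras}

Let $G$ be a locally compact Hausdorff \'etale groupoid with unit space $X$. Put $G_x=s^{-1}(x)$, $G^x=r^{-1}(x)$ and $G_x^x=G_x\cap G^x$. We regard a twist over $G$ as a Fell line bundle $L$. Thus $L$ is a Hermitian line bundle with a continuous multiplication $L_\alpha\times L_\beta\to L_{\alpha\beta}$ and involution $L_\gamma\to L_{\gamma^{-1}}$, and $L|_X=X\times\bC$. The compactly supported continuous sections form a $*$-algebra $\rC_c(G,L)$ under
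\[
(fh)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)h(\beta),\qquad f^*(\gamma)=f(\gamma^{-1})^*.
\]
Left convolution defines a representation $\lambda_x$ on $\ell^2(G_x,L)$, and $\A=\ca_r(G,L)$ is the completion in the norm $\sup_x\|\lambda_x(\cdot)\|$. We omit $L$ when it is trivial.

The following facts are standard (see \cite[Section 2]{BFPR21}). Each $a\in\A$ is uniquely represented by a continuous section, and $\sum_{\gamma\in G_x}|a(\gamma)|^2\le\|a\|^2$. The above formulas remain valid in $\A$. If $f\in \rC_c(G,L)$ is supported in a bisection, then $\|f\|=\|f\|_\infty$. The \textit{diagonal} $\fD=\rC_0(X)$ contains an approximate unit for $\A$. For an open subgroupoid $H$, the closure of $\rC_c(H,L)$ in $\A$ is $\ca_r(H,L)$.

\subsection{Isotropy}

For a subgroup $K\le G_x^x$ and $a\in\A$, let $a_K$ be the compression of $\lambda_x(a)$ to $\ell^2(K,L)$. This is the element of the reduced twisted group algebra $\ca_r(K,L)$ with coefficients $a|_K$. If $K\le K'\le G_x^x$, then
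\[
\|a_K\|\le\|a_{K'}\|\le\|a\|.
\]
A decomposition into cosets shows that the first inequality is an equality when $a$ vanishes on $K'\setminus K$.

Let $\Iso(G)=\bigcup_xG_x^x$, a closed subset of $G$. By an \textit{isotropy bundle} we mean an open subgroupoid $H$ with $X\subseteq H\subseteq\Iso(G)$. Its fibres are the groups $H_x=H\cap G_x^x$. Put
\[
\M_H=\ca_r(H,L)\subseteq\N_H=\{a\in\A: a\text{ vanishes off }H\}.
\]
For $a\in\N_H$, the subspaces $\ell^2(H_{r(\gamma)}\gamma,L)$, $\gamma\in G_x$, reduce $\lambda_x(a)$. Right multiplication by a unit vector of $L_\gamma$ identifies the corresponding summand with $a_{H_{r(\gamma)}}$. Hence
\begin{equation}
\label{E:norm}
\|a\|=\sup_{y\in X}\|a_{H_y}\|\quad\text{for all }a\in\N_H.
\end{equation}

The largest isotropy bundle is the interior $I$ of $\Iso(G)$, and we write $\M=\M_I$. For $d\in\fD$ one has $(da-ad)(\gamma)=\big(d(r(\gamma))-d(s(\gamma))\big)a(\gamma)$. As the set where $a\ne0$ is open, the relative commutant of $\fD$ in $\A$ is
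\begin{equation}
\label{E:comm}
\fD'=\N_I.
\end{equation}
For the path groupoid of a $k$-graph $\Lambda$, the algebra $\M$ is $\M_\Lambda$ \cite[Remark 4.11]{BNR14}.

\subsection{Exactness}

By a theorem of Kirchberg, exact C*-algebras are locally reflexive. Local reflexivity passes to C*-subalgebras. By Effros-Haagerup \cite{EH85}, if $\B$ is locally reflexive and $\J$ is an ideal of $\B$, then
\begin{equation}
\label{E:exact}
\ker\big(\B\otimes\cC\to(\B/\J)\otimes\cC\big)=\J\otimes\cC
\end{equation}
for every C*-algebra $\cC$, where $\otimes$ is the minimal tensor product. See \cite[Chapter 9]{BO08} for these results. Taking conjugates, one sees that \eqref{E:exact} also holds for the conjugate C*-algebra $\ol\B$.

\subsection{Marked groups}

Let $\bF_m$ be the free group on $t_1,\ldots,t_m$. An \textit{$m$-marked group} is a quotient $\Gamma=\bF_m/N$, or equivalently a group with an ordered generating $m$-tuple. Regarding $N$ as a point of $\{0,1\}^{\bF_m}$ makes the set of $m$-marked groups a compact metrizable space. We write $\lambda_\Gamma$ for the representation of $\bF_m$ on $\ell^2(\Gamma)$.

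\begin{defn}
Let $\fC$ be a nonempty class of groups, closed under isomorphisms and subgroups.
\begin{enumerate}
\item $\fC$ has the \textit{strong convergence property} if, for every $m$ and every convergent sequence $\Gamma_n\to\Gamma$ of $m$-marked groups with $\Gamma_n\in\fC$,
\[
\limsup_n\|\lambda_{\Gamma_n}(p)\|\le\|\lambda_\Gamma(p)\|\quad\text{for all }p\in\bC[\bF_m].
\]
\item $\fC$ is \textit{uniformly amenable} if every ultraproduct of members of $\fC$ is amenable (cf.~\cite{Kel72}).
\end{enumerate}
\end{defn}

In (i), the limit $\Gamma$ need not belong to $\fC$. Testing on finitely supported vectors always gives $\|\lambda_\Gamma(p)\|\le\liminf_n\|\lambda_{\Gamma_n}(p)\|$, so (i) says that the norms converge. The abelian groups form a uniformly amenable class, as do the solvable groups of derived length at most a fixed number.

\smallskip
\noindent\textbf{Conventions.}
All groupoids are locally compact, Hausdorff and \'etale. All classes of groups are nonempty and closed under isomorphisms and subgroups. For each $\gamma\in G$ we fix a unit vector $u_\gamma\in L_\gamma$, an open bisection $U_\gamma\ni\gamma$, and $f_\gamma\in\rC_c(U_\gamma,L)$ with $f_\gamma(\gamma)=u_\gamma$. If $L$ is trivial, we take $f_\gamma=1$ near $\gamma$. For $y\in s(U_\gamma)$, the element of $U_\gamma$ with source $y$ is denoted by $\gamma(y)$.

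\section{Commutants come from the isotropy}
\label{S:main}

Fix an isotropy bundle $H$. In view of \eqref{E:comm}, our aim is to prove that $\N_H=\M_H$. We say that $H$ is \textit{closed at $x\in X$} if $\ol H\cap G_x^x=H_x$, and \textit{tame at $x$} if
\begin{equation}
\label{E:tame}
\limsup_{y\to x}\|f_{H_y}\|\le\|f_{G_x^x}\|\quad\text{for all }f\in\rC_c(G,L).
\end{equation}
Both sides of \eqref{E:tame} are $1$-Lipschitz in $f$, so the inequality then holds on all of $\A$.

The first lemma reduces the problem to these local conditions. Working fibrewise over $X$ is also the approach of \cite{CRST21}.

\begin{lem}
\label{L:local}
If $H$ is closed or tame at each $x\in X$, then $\N_H=\M_H$.
\end{lem}

\begin{proof}
Let $a\in\N_H$ and $\varepsilon>0$. We claim that for each $x\in X$ there are an open neighbourhood $V$ of $x$ and $h\in\rC_c(H,L)$ such that
\[
\|(a-h)_{H_y}\|<\varepsilon\quad\text{for all }y\in V.
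\]

Suppose that $H$ is tame at $x$. The finitely supported sections on $H_x$ are dense in $\ca_r(H_x,L)$, and they extend to elements of $\rC_c(H,L)$. So there is $h\in\rC_c(H,L)$ with $\|(a-h)_{G_x^x}\|=\|(a-h)_{H_x}\|<\varepsilon$. Now apply \eqref{E:tame} to $a-h$.

Suppose that $H$ is closed at $x$. Choose $f\in\rC_c(G,L)$ with $\|a-f\|<\varepsilon$. The compact set $Z=s\big(\supp f\cap(\ol H\setminus H)\big)$ does not contain $x$. Take $d\in\rC_c(X\setminus Z)$ equal to $1$ near $x$. Then $\supp(fd)\cap H=\supp(fd)\cap\ol H$ is compact. Thus $h=(fd)|_H$ belongs to $\rC_c(H,L)$, and $h_{H_y}=f_{H_y}$ for $y$ near $x$. This proves the claim.

Now choose $d\in\rC_c(X)$ with $0\le d\le1$ and $\|a-da\|<\varepsilon$. Cover $\supp d$ by finitely many sets $V_i$ from the claim, with corresponding sections $h_i$. Write $d=\sum_id_i$ with $0\le d_i\in\rC_c(V_i)$. By \eqref{E:norm},
\[
\Big\|da-\sum_id_ih_i\Big\|\le\sup_y\sum_id_i(y)\,\|(a-h_i)_{H_y}\|\le\varepsilon.
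\]
Hence $a$ is within $2\varepsilon$ of $\rC_c(H,L)$.
\end{proof}

To verify tameness we use a seminorm studied by Christensen-Neshveyev \cite{CN22}. For $x\in X$ and $a\in\A$, let
\[
\nu_x(a)=\inf\big\{\|dad\|: d\in\rC_c(X),\ 0\le d\le1,\ d=1\text{ near }x\big\}.
\]

\begin{lem}
\label{L:nu}
The function $\nu_x$ is a seminorm on $\A$ with the following properties.
\begin{enumerate}
\item $\|a_{G_x^x}\|\le\nu_x(a)\le\|a\|$ and $\limsup_{y\to x}\|a_{G_y^y}\|\le\nu_x(a)$.
\item If $f\in\rC_c(G,L)$ vanishes on $G_x^x$, then $\nu_x(f)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Subadditivity follows from $\|d_1d_2(a+b)d_1d_2\|\le\|d_1ad_1\|+\|d_2bd_2\|$. Part (i) follows from $(dad)_{G_y^y}=d(y)^2a_{G_y^y}$.

For (ii), a partition of unity lets us assume that $f$ is supported in a bisection. Given $\varepsilon>0$, the compact set $\{(r(\gamma),s(\gamma)):|f(\gamma)|\ge\varepsilon\}$ misses $(x,x)$. So it misses $V\times V$ for some neighbourhood $V$ of $x$. If $d$ is supported in $V$, then $\|dfd\|=\|dfd\|_\infty\le\varepsilon$.
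\end{proof}

The difficulty is that (ii) may fail without compact support. We get around this by taking pointwise products, which have compact support as soon as one factor does. The next lemma is a version of the classical fact that a Schur product is a compression of a tensor product. Three factors are used so that the product is again a section of $L$.

\begin{lem}
\label{L:Schur}
There is a linear contraction $P:\A\otimes\ol\A\otimes\A\to\A$ such that
\[
P(a\otimes\ol b\otimes c)(\gamma)=a(\gamma)b(\gamma)^*c(\gamma)\quad\text{for all }a,b,c\in\A,\ \gamma\in G.
\]
\end{lem}

\begin{proof}
First let $a,b,c\in\rC_c(G,L)$, so that the formula defines an element of $\rC_c(G,L)$. For $y\in X$, define an isometry $W_y$ on $\ell^2(G_y,L)$ by $W_yu_\alpha=u_\alpha\otimes\ol{u_\alpha}\otimes u_\alpha$. We claim that
\[
W_y^*\big(\lambda_y(a)\otimes\ol{\lambda_y(b)}\otimes\lambda_y(c)\big)W_y=\lambda_y\big(P(a\otimes\ol b\otimes c)\big).
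\]
Let $\alpha,\beta\in G_y$ and $\gamma=\alpha\beta^{-1}$. Write $u_\gamma u_\beta=\zeta u_\alpha$ with $\zeta\in\bT$, and let $a_0u_\gamma$, $b_0u_\gamma$, $c_0u_\gamma$ be the values of $a,b,c$ at $\gamma$. The $(\alpha,\beta)$ matrix entry of the left side is $(a_0\zeta)\ol{(b_0\zeta)}(c_0\zeta)=a_0\ol{b_0}c_0\zeta$. This is also the entry of the right side, proving the claim.

It follows that $P$ is contractive on the span of these elementary tensors, and so extends by density. The formula persists because evaluation at $\gamma$ is continuous.
\end{proof}

Here is the key step.

\begin{prop}
\label{P:exact}
Suppose that $\A$ is exact, or merely locally reflexive. Then
\[
\nu_x(a)=\|a_{G_x^x}\|\quad\text{for all }a\in\A,\ x\in X.
\]
In particular, every isotropy bundle is tame at every point.
\end{prop}

\begin{proof}
Put $\Gamma=G_x^x$ and $Q=\ca_r(\Gamma,L)$. Let
\[
\B=\{a\in\A:\ell^2(\Gamma,L)\text{ reduces }\lambda_x(a)\}.
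\]
Then $\B$ is a C*-subalgebra of $\A$, and $q:\B\to Q$, $q(a)=a_\Gamma$, is a $*$-homomorphism. For $g\in\Gamma$, the section $f_g$ vanishes on $(G_x\cup G^x)\setminus\{g\}$. Hence $f_g\in\B$ and $q(f_g)=u_g$, and so $q$ is onto. Let $\J=\ker q$. Applying \eqref{E:exact} to each of the three maps
\[
\B\otimes\ol\B\otimes\B\to Q\otimes\ol\B\otimes\B\to Q\otimes\ol Q\otimes\B\to Q\otimes\ol Q\otimes Q
\]
gives
\begin{equation}
\label{E:kernel}
\ker(q\otimes\ol q\otimes q)=\J\otimes\ol\B\otimes\B+\B\otimes\ol\J\otimes\B+\B\otimes\ol\B\otimes\J.
\end{equation}

Consider the seminorm $\nu_x\circ P$, which is dominated by the norm of $\A\otimes\ol\A\otimes\A$. Suppose that one of $a,b,c$ lies in $\J$ and the other two lie in $\rC_c(G,L)$. Then $P(a\otimes\ol b\otimes c)$ has compact support and vanishes on $\Gamma$. So $\nu_x(P(a\otimes\ol b\otimes c))=0$ by Lemma \ref{L:nu}(ii). By continuity, the same holds when the other two factors are arbitrary elements of $\A$. Thus $\nu_x\circ P$ vanishes on the ideal \eqref{E:kernel}, and therefore
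\begin{equation}
\label{E:quot}
\nu_x(P(z))\le\|(q\otimes\ol q\otimes q)(z)\|\quad\text{for all }z\in\B\otimes\ol\B\otimes\B.
\end{equation}

Now let $f\in\rC_c(G,L)$, and write $f_\Gamma=\sum_{g\in\Gamma}c_gu_g$, a finite sum. Put $z=\sum_gc_g\,f_g\otimes\ol{f_g}\otimes f_g$. Then $f-P(z)$ lies in $\rC_c(G,L)$ and vanishes on $\Gamma$. So Lemma \ref{L:nu}(ii) and \eqref{E:quot} yield
\[
\nu_x(f)=\nu_x(P(z))\le\Big\|\sum_gc_g\,u_g\otimes\ol{u_g}\otimes u_g\Big\|=\Big\|\sum_gc_gu_g\Big\|=\|f_\Gamma\|.
\]
The second last equality is Fell's absorption principle. Indeed, $w_g=u_g\otimes\ol{u_g}$ is an ordinary unitary representation of $\Gamma$, and the unitary $\xi\otimes u_h\mapsto w_h\xi\otimes u_h$ conjugates $1\otimes u_g$ to $w_g\otimes u_g$.

The proposition now follows from Lemma \ref{L:nu}(i) and the density of $\rC_c(G,L)$.
\end{proof}

When $\A$ is not exact, one can instead examine the limits of the groups $H_y$.

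\begin{lem}
\label{L:limits}
The bundle $H$ is tame at $x$ in each of the following cases:
\begin{enumerate}
\item $G_x^x$ is amenable;
\item the fibres of $H$ belong to a uniformly amenable class;
\item $L$ is trivial, and the fibres of $H$ belong to a class with the strong convergence property;
\item $L$ is trivial, and there is a continuous cocycle $\kappa$ from $G$ to a discrete group which is injective on each fibre of $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in\rC_c(G,L)$, and let $\omega$ be an ultrafilter on $X$ converging to $x$. It suffices to prove that $\lim_\omega\|f_{H_y}\|\le\|f_{G_x^x}\|$. Put
\[
K=\{g\in G_x^x: g(y)\in H\text{ for $\omega$-almost all }y\}.
\]
Clearly $x\in K$. If $g,h\in K$, then $g(y)h(y)$ has source $y$ and converges to $gh$ along $\omega$. So it equals $(gh)(y)$ for $\omega$-almost all $y$. Similarly $g(y)^{-1}=g^{-1}(y)$ for $\omega$-almost all $y$. If $g\ne h$, then $g(y)\ne h(y)$ near $x$, because $G$ is Hausdorff. Hence $K$ is a group, and
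\begin{equation}
\label{E:embed}
K\to\prod\nolimits_\omega H_y,\qquad g\mapsto(g(y))_y,
\end{equation}
is an injective homomorphism.

Write $f_{G_x^x}=\sum_gc_gu_g$. The element $(f_g)_{H_y}$ equals $f_g(g(y))$ if $g(y)\in H$, and is $0$ otherwise. So Lemma \ref{L:nu}, applied to $f-\sum_gc_gf_g$, gives
\begin{equation}
\label{E:limit}
\lim_\omega\|f_{H_y}\|=\lim_\omega\Big\|\sum_{g\in K}c_gf_g(g(y))\Big\|_{\ca_r(H_y,L)}.
\end{equation}
We show that this is at most $\|f_K\|$, which is at most $\|f_{G_x^x}\|$.

In cases (i) and (ii), $K$ is amenable. The operations of $L$ are continuous, so $u_g\mapsto(f_g(g(y)))_y$ defines a $*$-homomorphism from $\rC_c(K,L)$ to the C*-ultraproduct $\prod_\omega\ca_r(H_y,L)$. It is contractive for the reduced norm, since the full and reduced twisted C*-algebras of an amenable group coincide \cite{ZM68}. The right side of \eqref{E:limit} is the norm of the image of $f_K$, so the bound follows.

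In cases (iii) and (iv), list the elements $g\in K$ with $c_g\ne0$ as $g_1,\ldots,g_m$; we may assume that $m\ge1$. Put $p=\sum_jc_{g_j}t_j$. By \eqref{E:embed}, the marked groups $\Gamma_y=\langle g_1(y),\ldots,g_m(y)\rangle$ converge along $\omega$ to $\Gamma=\langle g_1,\ldots,g_m\rangle$. The right side of \eqref{E:limit} is $\lim_\omega\|\lambda_{\Gamma_y}(p)\|$, while $\|f_K\|=\|\lambda_\Gamma(p)\|$. By metrizability, there is a sequence $(y_n)$ along which both $\Gamma_y$ and $\|\lambda_{\Gamma_y}(p)\|$ converge to their $\omega$-limits. This settles (iii). In case (iv), we have $\kappa(g_j(y))=\kappa(g_j)$ near $x$. So, for $\omega$-almost all $y$, the marked group $\Gamma_y$ is $\langle\kappa(g_1),\ldots,\kappa(g_m)\rangle$. Being constant, it equals its limit $\Gamma$, and the bound follows again.
\end{proof}

Combining these results gives our main theorem.

\begin{thm}
\label{T:main}
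Let $L$ be a twist over a locally compact Hausdorff \'etale groupoid $G$. If $\ca_r(G,L)$ is exact, then
\[
\fD'=\ca_r(\Iso(G)^\circ,L).
\]
More generally, an isotropy bundle $H$ satisfies $\N_H=\M_H$ under any one of the following conditions:
\begin{enumerate}
\item $\ca_r(G,L)$ is locally reflexive;
\item $G_x^x$ is amenable at every $x$ at which $H$ is not closed;
\item the fibres of $H$ belong to a uniformly amenable class;
\item $L$ is trivial, and the fibres of $H$ belong to a class with the strong convergence property;
\item $L$ is trivial, and some continuous cocycle from $G$ to a discrete group is injective on each fibre of $H$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{P:exact} and Lemma \ref{L:limits}, each condition implies the hypothesis of Lemma \ref{L:local}. The first assertion is the case $H=I$ of (i), by \eqref{E:comm}.
\end{proof}

\begin{rem}
C*-algebras of $k$-graphs and of amenable groupoids are nuclear, so the first assertion contains Yang's theorem $\M_\Lambda=\fD_\Lambda'$ and the amenable case. Condition (iii) contains the MASA theorems of \cite{BNRSW16, CRST21}. Condition (v) applies to every reduced crossed product $\rC_0(X)\rtimes_r\Gamma$ by a discrete group, exact or not.

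Proposition \ref{P:exact} also shows that the possibly exotic norms on isotropy group algebras introduced in \cite{CN22} are the reduced norms whenever $\ca_r(G)$ is exact. That conclusion was proved in \cite{CN22} for certain graded groupoids, including transformation groupoids. In a related direction, Ruan-Wiersma \cite{RW16} showed that many exotic group C*-algebras are not locally reflexive.
\end{rem}

\section{Which fibres are allowed}
\label{S:class}

In this section all twists are trivial. We show that condition (iv) of Theorem \ref{T:main} is the weakest possible hypothesis on the class of fibres. The construction modifies the group bundles of Higson-Lafforgue-Skandalis \cite{HLS02}, whose relevance to Fourier coefficients is noted in \cite{FK24}. A group bundle itself satisfies $\fD'=\M$ trivially, so we attach free orbits which push the fibre at infinity out of $I$.

\begin{thm}
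\label{T:class}
For a class $\fC$ of groups, the following are equivalent:
\begin{enumerate}
\item $\fD'=\M$ in $\ca_r(G)$ for every groupoid $G$ such that all fibres of $\Iso(G)^\circ$ belong to $\fC$;
\item the same holds for every such $G$ which is second countable and ample, with compact unit space;
\item $\fC$ has the strong convergence property.
\end{enumerate}
If $\fC$ consists of amenable groups, these conditions hold if and only if $\fC$ is uniformly amenable.
\end{thm}

\begin{proof}
Theorem \ref{T:main} gives (iii) $\Rightarrow$ (i), and (i) $\Rightarrow$ (ii) is trivial.

Suppose that (iii) fails. After passing to a subsequence, we have marked groups $\Gamma_n=\bF_m/N_n$ in $\fC$ converging to $\Gamma=\bF_m/N$, an element $p\in\bC[\bF_m]$, and $\delta>0$ such that
\[
\|\lambda_{\Gamma_n}(p)\|^2\ge\|\lambda_\Gamma(p)\|^2+\delta\quad\text{for all }n\in\bN.
\]
Let $Y=\Gamma\times\bN$, and let $X=\bN\sqcup Y\sqcup\{\infty\}$ be the one-point compactification of the discrete set $\bN\sqcup Y$. Let $\bF_m$ act on $Y$ by left translation in the first coordinate, and trivially elsewhere. Put $N_x=N$ for $x\in Y\cup\{\infty\}$, so that $N_x$ is now defined for all $x\in X$. Each $N_x$ is normal in $\bF_m$, fixes $x$, and depends only on the orbit of $x$.

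For fixed $w\in\bF_m$, the conditions $w\in N_x$ and $w\in N$ are equivalent for all but finitely many $x$. Hence $\{(w,x):w\in N_x\}$ is a clopen normal subgroupoid of the isotropy of $\bF_m\ltimes X$. The quotient
\[
G=\{(wN_x,x):w\in\bF_m,\ x\in X\}
\]
is therefore a second countable ample Hausdorff groupoid. It is covered by the compact open bisections $Z_w=\{(wN_x,x):x\in X\}$.

The isotropy group of $G$ is $\Gamma_n$ at $n$, is $\Gamma$ at $\infty$, and is trivial on $Y$. If $w\notin N$, then $w$ moves every point of $Y$, and $Y$ accumulates at $\infty$. Thus
\[
I=X\cup\bigsqcup_n\Gamma_n,
\]
and all fibres of $I$ belong to $\fC$. A compact subset of $I$ contains only finitely many non-units. So
\begin{equation}
\label{E:test}
\lim_n\|h_{\Gamma_n}\|=|h(\infty)|
\end{equation}
for $h\in\rC_c(I)$, and by continuity for all $h\in\M$.

The map $\rho(w)=1_{Z_w}$ is a unitary representation of $\bF_m$ in $\ca_r(G)$, and $\lambda_x\circ\rho=\lambda_{\bF_m/N_x}$. Let
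\[
a=\varphi\big(\rho(p^*p)\big),\quad\text{where }\varphi(t)=\max\{t-\|\lambda_\Gamma(p)\|^2,0\}.
\]
For $x\notin\bN$ we have $\lambda_x(a)=0$, and so $a$ vanishes on $G_x$. Hence $a\in\N_I=\fD'$ and $a(\infty)=0$. On the other hand, $\|a_{\Gamma_n}\|\ge\delta$ for every $n$. By \eqref{E:test}, $a\notin\M$. So (ii) fails.

Finally, uniform amenability implies (i) by Theorem \ref{T:main}. Conversely, suppose that $\fC$ consists of amenable groups and satisfies (iii). Let $\Gamma$ be a subgroup, generated by $m$ elements, of an ultraproduct of members of $\fC$. Taking coordinates of the generators exhibits $\Gamma$ as a limit of $m$-marked groups $\Gamma_n\in\fC$. For $p=\sum_j(t_j+t_j^{-1})$, Kesten's criterion gives $\|\lambda_{\Gamma_n}(p)\|=2m$. So $\|\lambda_\Gamma(p)\|=2m$ by (iii), and $\Gamma$ is amenable by the same criterion. Hence the ultraproduct is amenable.
\end{proof}

In particular, Q1 has a negative answer.

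\begin{cor}
\label{C:counter}
There are second countable ample groupoids $G$ with compact unit space and $\fD'\ne\M$. One can arrange either of the following:
\begin{enumerate}
\item every fibre of $\Iso(G)^\circ$ is a finite $2$-group;
\item $G$ is minimal and $\ca_r(G)$ is simple.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The group $\bF_2$ is residually a finite $2$-group, so it embeds in an ultraproduct of finite $2$-groups. This class is therefore not uniformly amenable, and Theorem \ref{T:class} applies.

(ii) Take a groupoid from (i) and $a\in\fD'\setminus\M$. Let $G_1$ be the product of this groupoid with the Cantor set. Its unit space $X$ is a Cantor set. The element $a\otimes1\in\ca_r(G_1)$ commutes with $\rC(X)$, and evaluation in the second variable shows that it is not in $\ca_r(\Iso(G_1)^\circ)$. Let $G_2=\bZ\ltimes X$ for a minimal homeomorphism of $X$, and let $G_3$ be the trivial group bundle $\bZ\times X$.

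Let $G$ be the free product of $G_1,G_2,G_3$ over $X$. Its non-units are the composable words with letters in the sets $G_i\setminus X$, with adjacent letters from different factors. The words of each fixed pattern are given the topology inherited from the product, and $G$ is the topological disjoint union of these sets and $X$. Since $X$ is clopen in each $G_i$, the cancellations occurring in a product are locally constant. So $G$ is a second countable ample Hausdorff groupoid. It is minimal, and contains $G_1$ as a clopen subgroupoid.

Restriction to $G_1$ extends to a contraction $\ca_r(G)\to\ca_r(G_1)$, as one sees by compressing the regular representations. It fixes $a\otimes1$ and maps $\rC_c(\Iso(G)^\circ)$ into $\rC_c(\Iso(G_1)^\circ)$. Hence $a\otimes1\in\fD'\setminus\M$ in $\ca_r(G)$.

Each $G_x^x$ is the free product of the isotropy group of $G_1*_XG_2$ at $x$ with one copy of $\bZ$ for each point in the infinite orbit of $x$. Such a group is C*-simple \cite{PS79}. A second countable minimal groupoid with compact unit space and C*-simple isotropy groups has a simple reduced C*-algebra, by \cite{CN24} (see also \cite[Theorem A]{Bol26}). So $\ca_r(G)$ is simple.
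\end{proof}

\begin{rem}
The strong convergence property is not confined to amenable groups: Ozawa \cite{Oza26} has recently shown that the class of free groups has it. A minimal groupoid with an exotic isotropy norm was constructed earlier by Boldrini \cite{Bol26}. Exel \cite{Exe11} showed that $\fD'=\M$ can fail for non-Hausdorff groupoids. We stress that Theorem \ref{T:class} characterizes classes of fibres; it does not give a necessary and sufficient condition on an individual groupoid.
\end{rem}

\section{When are isotropy subalgebras MASA}
\label{S:MASA}

We return to an arbitrary twist $L$, with no exactness assumption. Now $\M$ may be noncommutative even if $I$ is abelian, so it is natural to look for MASAs among the algebras of smaller bundles.

Let $S$ be an isotropy bundle such that $\M_S$ is abelian. Equivalently, the multiplication of $L$ is commutative over each $S_x$. For $\gamma\in G_x^x$ and $0\ne e\in L_\gamma$, let
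\[
O(e)=\{u_\sigma eu_\sigma^*:\sigma\in S_x\}.
\]
Let $R_S$ be the set of $\gamma\in\Iso(G)$ such that $O(u_\gamma)$ is finite and meets $L_\gamma$ only in $u_\gamma$. For such $\gamma$, the orbit $O(e)$ has exactly one element over each $S_x$-conjugate of $\gamma$. Clearly $S\subseteq R_S$. If $L$ is trivial, $R_S$ consists of the isotropy elements with finite $S$-conjugacy class.

For closed $S$, the next theorem is due to Duwenig-Williams-Zimmerman \cite{DWZ24}, as is the use of sums over conjugacy classes in this setting. Theorem \ref{T:main} allows us to drop closedness.

\begin{thm}
\label{T:MASA}
Let $S$ be an isotropy bundle with $\M_S$ abelian. Then $\M_S$ is a MASA in $\ca_r(G,L)$ if and only if $S$ is the interior of $R_S$.
\end{thm}

\begin{proof}
Let $W$ be the interior of $R_S$. Testing against sections supported in bisections of $S$, and using \eqref{E:comm}, we see that $a\in\A$ commutes with $\M_S$ if and only if $a\in\N_I$ and
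\begin{equation}
\label{E:conj}
a(\sigma\gamma\sigma^{-1})=u_\sigma a(\gamma)u_\sigma^*\quad\text{for all }x\in X,\ \gamma\in G_x^x,\ \sigma\in S_x.
\end{equation}

Suppose that $W=S$ and that $a$ commutes with $\M_S$. Since $a$ is square summable on each $G_x$, \eqref{E:conj} shows that the open set $\{\gamma:a(\gamma)\ne0\}$ is contained in $R_S$. Thus $a\in\N_S$. The fibres of $S$ are abelian, so $a\in\M_S$ by Theorem \ref{T:main}(iii).

Conversely, suppose that $W\ne S$. We find an element which commutes with $\M_S$ and does not vanish off $S$.

\textit{Case 1: $W\subseteq\ol S$.} Choose $\gamma\in W\setminus S$, an open bisection $U\subseteq W$ containing $\gamma$, and $f\in\rC_c(U,L)$ with $f(\gamma)\ne0$. For $h\in\rC_c(S,L)$, the section $fh-hf$ vanishes on $G_y$ whenever $y\in s(U\cap S)$ or $y\notin s(U)$. These $y$ are dense in $X$, since $U\cap S$ is dense in $U$. As $s$ is open, $fh-hf$ vanishes on a dense subset of $G$. So $fh=hf$.

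\textit{Case 2: $W\setminus\ol S\ne\emptyset$.} For $\gamma\in W$, let $n(\gamma)<\infty$ be the size of its $S$-conjugacy class. If the elements $\sigma_j\gamma\sigma_j^{-1}$, with $\sigma_j\in S_{s(\gamma)}$, are distinct, then so are the elements
\begin{equation}
\label{E:near}
\sigma_j(y)\,\eta\,\sigma_j(y)^{-1},\qquad y=s(\eta),
\end{equation}
for $\eta\in W$ near $\gamma$. Moreover $\sigma_j(y)\in S$ for such $\eta$, because $S$ is open. So $n$ is lower semicontinuous. By Baire's theorem, it is bounded on some nonempty open set $W_0\subseteq W\setminus\ol S$.

Choose $\gamma\in W_0$ at which $n|_{W_0}$ attains its maximum $m$. Choose $\sigma_1=s(\gamma),\sigma_2,\ldots,\sigma_m$ giving the distinct conjugates of $\gamma$. Take $v_j\in\rC_c(U_{\sigma_j}\cap S,L)$ with $|v_j|=1$ near $\sigma_j$. Let $U\subseteq W_0$ be an open bisection containing $\gamma$, so small that for all $\eta\in U$ the elements \eqref{E:near} are distinct and $|v_j(\sigma_j(y))|=1$. By maximality, these elements exhaust the class of $\eta$. Take $f\in\rC_c(U,L)$ with $f(\gamma)\ne0$, and put
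\[
a=\sum_{j=1}^mv_jfv_j^*\in\N_I.
\]
On each $G_y^y$, either $a$ vanishes, or its nonzero values are exactly the elements of $O(f(\eta))$, where $\eta\in U$ has source $y$. So \eqref{E:conj} holds. Also $a(\gamma)=f(\gamma)\ne0$, while $\gamma\notin S$.
\end{proof}

The following consequence applies, for example, to all twisted $k$-graph C*-algebras.

\begin{cor}
Suppose that the fibres of $I$ are abelian. If $S$ is maximal among the isotropy bundles with $\M_S$ abelian, then $\M_S$ is a MASA in $\ca_r(G,L)$. Such an $S$ always exists.
\end{cor}

\begin{proof}
Existence follows from Zorn's lemma. Let $U\subseteq R_S$ be an open bisection. Then $U\subseteq I$, so each $\gamma\in U$ commutes with $S_{s(\gamma)}$. By the definition of $R_S$, the fibre $L_\gamma$ commutes with $L|_{S_{s(\gamma)}}$. Hence the open subgroupoid generated by $S\cup U$ has an abelian C*-algebra. Maximality gives $U\subseteq S$, and Theorem \ref{T:MASA} applies.
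\end{proof}

\section{\texorpdfstring{$k$}{k}-graph algebras without Cartan subalgebras}
\label{S:Cartan}

A \textit{Cartan subalgebra} of a C*-algebra $\cC$ is a MASA $\B$ which contains an approximate unit for $\cC$, whose normalizers generate $\cC$, and which is the range of a faithful conditional expectation $\E$ \cite{Ren08}. We use the known fact that every nonzero ideal of $\cC$ then has nonzero intersection with $\B$ (see \cite{BNRSW16, NR14} or \cite[Remark 4.5]{BFPR22}).

The next lemma is a variant of the theorem of Brown-Fuller-Pitts-Reznikoff that Cartan inclusions pass to quotients by regular ideals \cite[Theorem 4.8]{BFPR22}. We include a direct proof.

\begin{lem}
\label{L:lift}
Let $\B$ be a Cartan subalgebra of a separable C*-algebra $\cC$, and let $\J$ be an ideal of $\cC$. If $a\in\cC$ satisfies $(ab-ba)\J=0$ for all $b\in\B$, then $(a-\E(a))\J=0$.
\end{lem}

\begin{proof}
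Let $l\in\B\cap\J$. For $b\in\B$ we have $(al)b=abl=b(al)$. So $al\in\B$, and $al=\E(al)=\E(a)l$. Hence $c=a-\E(a)$ satisfies $c\J_0=0$, where $\J_0=\ol\spn\,(\B\cap\J)\cC$.

If $n$ is a normalizer and $l\in\B\cap\J$, then $y=nl$ satisfies $yy^*\in\B\cap\J$. So $y=\lim_i(yy^*)^{1/i}y\in\J_0$. It follows that $\J_0$ is a two-sided ideal. The ideal $\J_1=\{j\in\J:j\J_0=0\}$ meets $\B$ trivially, because $\B\cap\J\subseteq\J_0$. Thus $\J_1=0$. Finally, $c\J\J_0\subseteq c\J_0=0$, and so $c\J\subseteq\J_1=0$.
\end{proof}

Let $\Lambda$ be the following $2$-graph. It has three vertices $v,w_1,w_2$. At each vertex $u$ there are loops $\ell_1^u$ and $\ell_2^u$, of degrees $e_1$ and $e_2$. For $i=1,2$ there is one more edge $\alpha_i$, of degree $e_i$, with source $w_i$ and range $v$. The factorization rules are
\[
\ell_1^u\ell_2^u=\ell_2^u\ell_1^u,\qquad \alpha_1\ell_2^{w_1}=\ell_2^v\alpha_1,\qquad \ell_1^v\alpha_2=\alpha_2\ell_1^{w_2}.
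\]
These match the two kinds of two-coloured paths bijectively, so they define a $2$-graph \cite[Section 6]{KP00}. It is row-finite and source-free. As usual, $\{s_\mu\}$ denotes the universal Cuntz-Krieger family.

The idea is that Lemma \ref{L:lift}, applied on the side of $w_2$, forces certain symbols to have normal lifts, while a Fredholm index on the side of $w_1$ forbids this.

\begin{thm}
\label{T:noCartan}
For every $k\ge2$, no C*-algebra stably isomorphic to the C*-algebra of the three-vertex $k$-graph $\Lambda\times\bN^{k-2}$ has a Cartan subalgebra.
\end{thm}

\begin{proof}
We first treat $k=2$. Write $\K$ for the compact operators.

\textit{Step 1.} Let $T=\sum_us_{\ell_1^u}$, an isometry in $\ca(\Lambda)$. Every path with range $w_2$ has source $w_2$, so
\[
\J=\ol\spn\{s_\mu s_\nu^*:s(\mu)=s(\nu)=w_2\}
\]
is an ideal. A path $\mu$ with source $w_2$ involves only $\alpha_2$ and loops. Hence $\ell_1^{r(\mu)}\mu=\mu\ell_1^{w_2}$, that is, $Ts_\mu=s_\mu T$. Since $s_{w_2}TT^*=s_{w_2}$, we also get
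\[
T^*s_\mu=T^*s_\mu TT^*=T^*Ts_\mu T^*=s_\mu T^*.
\]
Therefore $\ca(T)$ commutes with $\J$.

\textit{Step 2.} Define $q:\ca(\Lambda)\to\rC(\bT^2)$ by $s_v\mapsto1$ and $s_{\ell_i^v}\mapsto z_i$, sending all other vertices and edges to $0$. Let $V$ be the unilateral shift on $\ell^2(\bN)$, and $p=1-VV^*$. For $\{i,j\}=\{1,2\}$ and $t\in\bT$, define $\pi_{i,t}$ by
\begin{gather*}
s_v\mapsto1-p,\qquad s_{\ell_i^v}\mapsto V(1-p),\qquad s_{\ell_j^v}\mapsto t(1-p),\qquad s_{\alpha_i}\mapsto Vp,\\
s_{w_i}\mapsto p,\qquad s_{\ell_i^{w_i}}\mapsto p,\qquad s_{\ell_j^{w_i}}\mapsto tp,
\end{gather*}
sending the remaining vertex and edges to $0$. The factorization rules and the Cuntz-Krieger relations follow from $pV=0$ and $VV^*=1-p$. So $\pi_{i,t}$ maps $\ca(\Lambda)$ onto the Toeplitz algebra, and $\pi_{2,t}(\J)=\K$. Checking on generators shows that the symbol of $\pi_{1,t}(c)$ is $q(c)(\cdot,t)$, and the symbol of $\pi_{2,t}(c)$ is $q(c)(t,\cdot)$. We use the same names for these maps tensored with the identity of $\K$.

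\textit{Step 3.} Let $\cC$ be stably isomorphic to $\ca(\Lambda)$, and suppose that $\B$ is a Cartan subalgebra of $\cC$. We may regard $\cC$ as a full hereditary subalgebra of $\ca(\Lambda)\otimes\K$. We claim that
\begin{equation}
\label{E:module}
\varphi(z_1)\,q(b)^2\in q(\B)\quad\text{for all }b\in\B,\ \varphi\in\rC(\bT).
\end{equation}
Choose $R\in\ca(T)$ with $q(R)=\varphi(z_1)$, and put $a=b(R\otimes1)b\in\cC$. For $b'\in\B$ and $y\in\J\otimes\K$, Step 1 gives
\[
ab'y=b^2b'y(R\otimes1)=b'ay.
\]
By Lemma \ref{L:lift}, $c=a-\E(a)$ annihilates the ideal $\cC\cap(\J\otimes\K)$ of $\cC$. For $y\in\J\otimes\K$, this ideal contains $c^*yy^*c$. Hence $cc^*yy^*cc^*=0$, and so $cc^*y=0$. Thus $\pi_{2,t}(cc^*)$ annihilates all compact operators, and $\pi_{2,t}(c)=0$ for every $t$. Taking symbols gives $q(c)=0$. Therefore $q(\E(a))=q(a)=\varphi(z_1)q(b)^2$, proving \eqref{E:module}.

\textit{Step 4.} Since $\cC$ is full and $\B$ contains an approximate unit for $\cC$, we have $q(\B)\ne0$. Choose a positive $b_0\in\B$ and $(z_0,t)\in\bT^2$ such that the compact operator $q(b_0)(z_0,t)$ is nonzero. Its largest eigenvalue is isolated in its spectrum. Let $\psi$ be a continuous real function which is $1$ near this eigenvalue and $0$ near the rest of the spectrum, including $0$. Put $b=\psi(b_0)\in\B$. Then $F(z)=q(b)(z,t)$ is a projection of constant finite rank $m\ge1$ for all $z$ in some open arc about $z_0$.

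Let $\theta:\bT\to\bT$ be continuous, of winding number one, and equal to $1$ off this arc. By \eqref{E:module}, there is $n\in\B$ with $q(n)=(\theta(z_1)-1)q(b)^2$. The operator $1+\pi_{1,t}(n)$ has symbol $1+(\theta-1)F^2$, which is unitary-valued and has determinant $\theta^m$. By the index theorem for Toeplitz operators, $1+\pi_{1,t}(n)$ is Fredholm of index $-m\ne0$. But this operator is normal, because $\B$ is abelian. This contradiction proves the case $k=2$.

For $k>2$, one has $\ca(\Lambda\times\bN^{k-2})\cong\ca(\Lambda)\otimes\rC(\bT^{k-2})$ \cite{KP00}. Replace $T$ by $T\otimes1$ and $\J$ by $\J\otimes\rC(\bT^{k-2})$, and compose $q$ and $\pi_{i,t}$ with evaluation at a fixed point of $\bT^{k-2}$. The conclusions of Steps 1 and 2 still hold, and Steps 3 and 4 apply unchanged.
\end{proof}

\begin{rem}
Type I C*-algebras without Cartan subalgebras were known before; see \cite{LR19}. Theorem \ref{T:noCartan} shows that this happens already for finite $2$-graphs, although their cycline subalgebras are always regular MASAs \cite{Yan15}. So the closedness hypothesis in the Cartan theorem of \cite{Yan15} cannot be removed by choosing a different subalgebra. By \cite{NR12}, the range $k\ge2$ is the best possible.
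\end{rem}

\end{document}
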